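\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}
\title{Harmonic Forms, Harmonic Spinors,\\ and LeBrun's Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of LeBrun's vanishing theorem for the
Seiberg-Witten invariants of anti-self-dual Einstein $4$-manifolds.
It uses the usual Seiberg-Witten equations for a single metric,
perturbed by large multiples of $\phi/\sqrt{|\phi|}$, where $\phi$ is a
self-dual harmonic $2$-form. The same argument sharpens the curvature
estimate behind the theorem.
\end{abstract}

\section{Introduction}

On a compact oriented $4$-manifold with $b^+\geq 2$, a symplectic form
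forces some Seiberg-Witten invariant to be non-zero \cite{taubes}, while a
metric of positive scalar curvature forces all of them to be zero
\cite{witten}. LeBrun \cite{leb} proposed that certain kinds of negative
curvature should have the second effect as well. Write $s$ for the scalar
curvature and $W_+$ for the self-dual Weyl curvature, a trace-free symmetric
endomorphism of the bundle $\Lambda^+$ of self-dual $2$-forms. Metrics with
$W_+\equiv 0$ are called \emph{anti-self-dual}.

\begin{conjecture}[LeBrun]
A compact oriented $4$-manifold which carries an anti-self-dual Einstein
metric with $s<0$ has no non-zero Seiberg-Witten invariants.
\end{conjecture}

This would apply to all hyperbolic $4$-manifolds. It has been verified for
some of them \cite{al,davis}; see \cite{lm} for a recent discussion. The main
theorem of \cite{leb}, stated as Theorem~\ref{vanish} below, establishes it
whenever every non-zero self-dual harmonic $2$-form $\phi$ is sufficiently far
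from having constant length.

That theorem comes from an integral estimate involving the curvature,
$|\phi|$, and the gradient of $\sqrt{|\phi|}$. The proof in \cite{leb} has
three stages. First, the Seiberg-Witten equations perturbed by $t\phi$ give an
$L^3$ estimate. Next, a Yamabe-type problem is solved for each $t$ in order to
convert this into an $L^2$ estimate, in which one lets $t\to\infty$. Finally,
the gradient term is produced by applying the result to a degenerating family
of conformally related metrics. Furuta and Matsuo \cite{fm} found another route
through the first two stages. They change the non-linear term of the equations,
and so need a compactness theorem for the new equations and an identification
of the resulting invariants with the usual ones. LeBrun's rescaled equations
\cite{lsurv} simplify the related $L^2$ curvature estimates, in which the
gradient term does not appear.

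Here all three stages are replaced by one argument, which changes neither the
metric nor the non-linear term. If $\psi$ is the $2$-form associated with a
harmonic spinor, the Weitzenb\"ock formulas compute \emph{exactly} the pairing
of the curvature $iF_A$ with $|\psi|\psi$. The pairing of $iF_A$ with $\phi$ is
topological. We therefore perturb the equations so as to drive $|\psi|\psi$,
rather than $\psi$, towards $\phi$. The difference between the two pairings has
a favorable sign, because the map $\psi\mapsto|\psi|\psi$ is monotone, and the
whole estimate, gradient term included, appears in the limit. We also have no
need of the refined Kato inequality, of B\"ar's theorem on nodal sets, or of
Armstrong's theorem on almost-K\"ahler Einstein metrics, all of which are used
in \cite{leb}.

Several ingredients are borrowed. Large perturbations go back to Taubes
\cite{taubes}, and were applied to curvature estimates in \cite{lyam}. The idea
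of combining the Weitzenb\"ock formulas for spinors and for $2$-forms is
LeBrun's \cite{lric}. Our Lemma~\ref{identity} is an exact version of the key
inequality of \cite{fm}, where the pairing with $|\psi|\psi$ already occurs. The
term that makes it exact comes from a known formula for $d^*\psi$ (see
\cite{scorpan}), whose $3$-dimensional analogue is put to similar use by Lin and
Lipnowski \cite{ll}. The monotonicity inequality is familiar from the theory of
the $p$-Laplacian. The contribution of this paper is the choice of perturbation
and the comparison argument that it allows.

\section{Harmonic $2$-Forms}

Throughout, $(M,g)$ is a compact connected oriented Riemannian $4$-manifold of
volume $V$, and $\mathcal H^+_g$ is its space of closed self-dual $2$-forms,
which has dimension $b^+(M)$. Integrals are taken with respect to the Riemannian
measure, over $M$ unless otherwise indicated. The norm on $2$-forms is given by
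$|\psi|^2=\sum_{j<k}\psi_{jk}^2$. For $\phi\in\mathcal H^+_g$ we put
\[
f=\sqrt{|\phi|},\qquad U=\{x\in M\mid \phi(x)\neq 0\}.
\]

\begin{defn}[\cite{leb}]
For non-zero $\phi\in\mathcal H_g^+$, define $\nu_\phi$ and
$\theta_\phi\in[0,\pi/2)$ by
\[
\nu_\phi=\frac{\int_U|df|^2}{\int|\phi|},\qquad
\cos\theta_\phi=\frac{\int|\phi|}{\left(V\int|\phi|^2\right)^{1/2}}.
\]
Their infima over all such $\phi$ are denoted by $\nu=\nu(M,g)$ and
$\theta=\theta(M,g)$.
\end{defn}

The numerator of $\nu_\phi$ will reach us through the following square root of
$\phi$.

\begin{prop}\label{root}
Given $\phi\in\mathcal H^+_g$, set $\xi=\phi/f$ on $U$ and $\xi=0$ elsewhere.
Then $\xi$ is a continuous self-dual $2$-form with $|\xi|=f$ and
$|\xi|\xi=\phi$. On $U$ it is smooth, and
\[
|d\xi|^2=\tfrac12|df|^2 .
\]
\end{prop}

\begin{proof}
Only the last formula needs comment. For any $1$-form $\alpha$ we have
$|\alpha\wedge\phi|^2+|\alpha\wedge\star\phi|^2=|\alpha|^2|\phi|^2$, so
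self-duality gives $|\alpha\wedge\phi|^2=\frac12|\alpha|^2f^4$. Since $\phi$ is
closed, $d\xi=-f^{-2}df\wedge\phi$, and the formula follows.
\end{proof}

Our goal is the following result.

\begin{main}[LeBrun]\label{vanish}
Suppose that $(M,g)$ is anti-self-dual and Einstein, with $s=-12$ and
$b^+(M)\geq2$, and that $\nu(M,g)\geq 2-\sqrt3$. Then every Seiberg-Witten
invariant of the oriented manifold $M$ is zero.
\end{main}

\section{Seiberg-Witten Estimates}

Fix a spin$^c$ structure $\mathfrak c$, with spinor bundles $\mathbb V_\pm$ and
determinant line bundle $L$, and let $c_1\in H^2(M,\mathbb R)$ be the first Chern
class of $L$. A unitary connection $A$ on $L$ determines a covariant derivative
$\nabla$ on spinors and a Dirac operator $D_A=\sum e_j\nabla_j$, and $iF_A$
represents $2\pi c_1$. Here $e_1,\dots,e_4$ is an oriented orthonormal frame,
acting by skew-adjoint Clifford multiplication with
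$e_je_k+e_ke_j=-2\delta_{jk}$. On spinors, $\langle\cdot,\cdot\rangle$ will mean
the \emph{real part} of the Hermitian product. Each $\Phi\in\mathbb V_+$
determines a self-dual $2$-form
\[
\sigma(\Phi)_{jk}=\tfrac14\langle ie_je_k\Phi,\Phi\rangle,
\qquad\text{with}\quad \sqrt8\,|\sigma(\Phi)|=|\Phi|^2 .
\]
In particular, $|\sigma(\Phi)|$ is smooth whenever $\Phi$ is.

We take two basic facts from Seiberg-Witten theory \cite{witten,morgan}. Suppose
that $b^+(M)\geq 2$ and that $\mathfrak c$ has non-zero invariant; the generalized
invariants \cite{ozsz} defined by moduli spaces of positive dimension are
allowed. Then, for \emph{every} smooth self-dual $2$-form $\eta$, the equations
\begin{equation}\label{sw}
D_A\Phi=0,\qquad iF_A^++\sigma(\Phi)=\eta
\end{equation}
have a smooth solution, possibly with $\Phi\equiv0$. Moreover, the expected
dimension of the moduli space is non-negative, which means that
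\begin{equation}\label{dim}
c_1^2\geq 2\chi+3\tau ,
\end{equation}
where $\chi$ is the Euler characteristic of $M$ and $\tau$ is its signature.

We also use the two standard Weitzenb\"ock formulas \cite{morgan,bourg}. With
$\Delta=d^*d$, any section of $\mathbb V_+$ with $D_A\Phi=0$ satisfies
\begin{equation}\label{wspin}
\tfrac12\Delta|\Phi|^2+|\nabla\Phi|^2+\tfrac s4|\Phi|^2
=2\langle iF_A^+,\sigma(\Phi)\rangle .
\end{equation}
Any smooth self-dual $2$-form $\psi$ satisfies $|d^*\psi|=|d\psi|$ and
\begin{equation}\label{wform}
\int|\nabla\psi|^2=\int\Big(2|d\psi|^2+2W_+(\psi,\psi)-\tfrac s3|\psi|^2\Big).
\end{equation}
It will be convenient to abbreviate
\[
R(\psi)=\tfrac23s|\psi|^2+2W_+(\psi,\psi).
\]

\begin{lem}\label{identity}
If $\Phi\in\Gamma(\mathbb V_+)$ satisfies $D_A\Phi=0$, then $\psi=\sigma(\Phi)$
satisfies
\[
\int\Big(4|d\psi|^2+2\big|d|\psi|\big|^2+R(\psi)\Big)
=\int\big\langle\sqrt8\,iF_A^+,|\psi|\psi\big\rangle .
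\]
\end{lem}

\begin{proof}
For $j\neq k$ the operator $ie_je_k$ is self-adjoint, so
$(\nabla_l\psi)_{jk}=\frac12\langle ie_je_k\nabla_l\Phi,\Phi\rangle$. The Dirac
equation says that $\sum_{j\neq l}e_j\nabla_j\Phi=-e_l\nabla_l\Phi$ for each $l$,
and hence
\[
(d^*\psi)_l=\sum_{j\neq l}(\nabla_j\psi)_{lj}
=\tfrac12\langle i\nabla_l\Phi,\Phi\rangle .
\]
The spinors $i\Phi$, $ie_1e_2\Phi$, $ie_1e_3\Phi$, $ie_1e_4\Phi$ are mutually
orthogonal and of length $|\Phi|$, and $\mathbb V_+$ has real rank $4$. Therefore
\begin{align*}
|\Phi|^2|\nabla_l\Phi|^2
&=\langle\nabla_l\Phi,i\Phi\rangle^2
+\sum_{k=2}^4\langle\nabla_l\Phi,ie_1e_k\Phi\rangle^2\\
&=4(d^*\psi)_l^2+4\sum_{k=2}^4(\nabla_l\psi)_{1k}^2
\;=\;4(d^*\psi)_l^2+2|\nabla_l\psi|^2,
\end{align*}
where the last step uses the self-duality of $\nabla_l\psi$. Summing over $l$
gives $\frac12|\Phi|^2|\nabla\Phi|^2=2|d\psi|^2+|\nabla\psi|^2$. Now multiply
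\eqref{wspin} by $\frac12|\Phi|^2=\sqrt2|\psi|$ and integrate, to get
\[
\int\Big(2\big|d|\psi|\big|^2+2|d\psi|^2+|\nabla\psi|^2+s|\psi|^2\Big)
=\int\big\langle\sqrt8\,iF_A^+,|\psi|\psi\big\rangle .
\]
Substituting \eqref{wform} completes the proof.
\end{proof}

\begin{lem}\label{mono}
For vectors $a,b$ in a Euclidean space, put $m=|a|+|b|$, $\delta=|a-b|$ and
$v=|a|a-|b|b$. Then $\langle a-b,v\rangle\geq\frac12m\delta^2$ and
$|v|\leq m\delta$.
\end{lem}

\begin{proof}
We have $2v=m(a-b)+(|a|-|b|)(a+b)$. The second summand has norm at most
$m\delta$, and its inner product with $a-b$ is $m(|a|-|b|)^2\geq0$.
\end{proof}

\begin{thm}\label{estimate}
Suppose that $b^+(M)\geq2$ and that $\mathfrak c$ has non-zero Seiberg-Witten
invariant. Then, for any metric $g$ and any $\phi\in\mathcal H^+_g$,
\[
\int_U\left(\frac23s|\phi|+2\frac{W_+(\phi,\phi)}{|\phi|}+4|df|^2\right)
\leq4\sqrt2\,\pi\,c_1\cdot[\phi].
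\]
\end{thm}

\begin{proof}
Call the right-hand side $K$, and let $\xi$ be as in Proposition~\ref{root}.
Because $|\xi|\xi=\phi$ is closed and self-dual, every connection $A$ satisfies
\begin{equation}\label{top}
K=\int\big\langle\sqrt8\,iF_A^+,|\xi|\xi\big\rangle .
\end{equation}
For each $t\geq1$, choose a smooth self-dual form $\xi_t$ with
$|\xi_t-\xi|\leq1/t$ everywhere. Solve \eqref{sw} with $\eta=t\xi_t/\sqrt8$, and
divide the spinor by $(t/\sqrt8)^{1/2}$. This gives a pair $(A_t,\Phi_t)$ with
\[
D_{A_t}\Phi_t=0,\qquad \sqrt8\,iF^+_{A_t}=t(\xi_t-\psi_t),
\qquad\text{where }\psi_t=\sigma(\Phi_t).
\]
Apply Lemma~\ref{mono} at each point, with $a=\xi$ and $b=\psi_t$. The form
$\sqrt8\,iF^+_{A_t}$ differs from $t(a-b)$ by at most $1$ in norm, so
\[
\big\langle\sqrt8\,iF^+_{A_t},\,|\xi|\xi-|\psi_t|\psi_t\big\rangle
\;\geq\; m\Big(\frac t2\delta^2-\delta\Big)
\;\geq\;\frac t4\delta^3-\frac mt ,
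\]
where we have used $\delta\leq\frac t4\delta^2+\frac1t$ and $m\geq\delta$. By
\eqref{top} and Lemma~\ref{identity}, the integral of this inequality is
\begin{multline}\label{key}
\int\Big(4|d\psi_t|^2+2\big|d|\psi_t|\big|^2\Big)+\frac t4\int|\psi_t-\xi|^3\\
\leq K-\int R(\psi_t)+\frac1t\int\big(|\xi|+|\psi_t|\big).
\end{multline}

It remains to let $t\to\infty$. Put $x_t=\|\psi_t-\xi\|_{L^3}$. As $M$ is compact,
the $L^1$ and $L^2$ norms of $\psi_t$ are at most a constant times $1+x_t$. Thus
\eqref{key} gives $tx_t^3\leq C(1+x_t)^2$ with $C$ independent of $t$, and this
forces $x_t\to0$. Consequently $\psi_t\to\xi$ and $|\psi_t|\to f$ in $L^2$, and
the right-hand side of \eqref{key} tends to $K-\int R(\xi)$.

It also follows that $d\psi_t\to d\xi$ and $d|\psi_t|\to df$ as distributions on
$U$. The $L^2$ norm is lower semicontinuous under such convergence, being a
supremum of pairings with test forms. Hence \eqref{key} yields
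\[
\int_U\big(4|d\xi|^2+2|df|^2\big)\leq K-\int R(\xi).
\]
By Proposition~\ref{root}, the left-hand side equals $4\int_U|df|^2$. Since
$R(\xi)=R(\phi)/|\phi|$ on $U$ and $R(\xi)=0$ elsewhere, this is the asserted
inequality.
\end{proof}

If $w$ is the lowest eigenvalue of $W_+$, then $W_+(\phi,\phi)\geq w|\phi|^2$, so
Theorem~\ref{estimate} contains \cite[Theorem~3.5]{leb}. Although we will not need
this, the sharper form is an equality in two familiar cases, with $\mathfrak c$
the canonical spin$^c$ structure. When $\phi$ is the symplectic form of an
almost-K\"ahler metric, equality is Blair's formula \cite{blair}. When $\phi$ is
the real part of a non-zero holomorphic $2$-form on a K\"ahler surface with
$s=-12$, we have $c_1\cdot[\phi]=0$ and $W_+(\phi,\phi)=|\phi|^2$, while
$\nu_\phi=3/2$ by \cite[\S2]{leb}. The left-hand side is then
$(-8+2+6)\int|\phi|=0$.

\section{Vanishing Theorems}

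As in \cite{leb}, we now apply the estimate to the self-dual part $c_1^+$ of the
harmonic representative of $c_1$. This gives LeBrun's quantitative bound together
with Theorem~\ref{vanish}.

\begin{main}[LeBrun]\label{bound}
Suppose that $(M,g)$ is anti-self-dual and Einstein, with $s=-12$ and
$b^+(M)\geq2$. If a spin$^c$ structure $\mathfrak c$ has non-zero Seiberg-Witten
invariant, then
\[
1\leq\frac{(c_1^+)^2}{2\chi+3\tau}\leq\frac{(2-\nu)^2\cos^2\theta}{3}
\qquad\text{and}\qquad \nu<2-\sqrt3 .
\]
\end{main}

\begin{proof}
For an Einstein metric, the Gauss-Bonnet and signature formulas
\cite[Chapter~6]{besse} give
$2\chi+3\tau=\frac1{4\pi^2}\int\big(2|W_+|^2+\frac{s^2}{24}\big)$. In our case
this is $3V/(2\pi^2)>0$. Let $\phi=-c_1^+\in\mathcal H^+_g$, and define $q\geq0$ by
$q^2=(c_1^+)^2/(2\chi+3\tau)$. Since $(c_1^+)^2\geq c_1^2$, inequality \eqref{dim}
shows that $q\geq1$. In particular $\phi\not\equiv0$, and
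\[
-c_1\cdot[\phi]=\int|\phi|^2=\frac{3q^2V}{2\pi^2},\qquad
\int|\phi|=\frac{\sqrt3\,qV}{\sqrt2\,\pi}\cos\theta_\phi .
\]
With $s=-12$ and $W_+=0$, Theorem~\ref{estimate} reads
$(\nu_\phi-2)\int|\phi|\leq\sqrt2\,\pi\,c_1\cdot[\phi]$, or in other words
\begin{equation}\label{last}
\sqrt3\,q\leq(2-\nu_\phi)\cos\theta_\phi .
\end{equation}
Both factors on the right are therefore positive, and their product is at most
$(2-\nu)\cos\theta$. Squaring gives the first assertion.

If $|\phi|$ is constant, then $\nu_\phi=0$. If it is not, then $\cos\theta_\phi<1$
by the Cauchy-Schwarz inequality, and \eqref{last} gives $2-\nu_\phi>\sqrt3$. In
either case $\nu\leq\nu_\phi<2-\sqrt3$.
\end{proof}

Theorem~\ref{vanish}, including the borderline case $\nu=2-\sqrt3$, is the
contrapositive of the second assertion.

\end{document}
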